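\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\BB}{\mathfrak B}
\newcommand{\II}{\mathfrak I}
\newcommand{\XX}{\mathfrak X}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathbb C}

\title{The anomalous exponent of the fermionic $\psi^4_d$ fixed point for every number of components. Uniform analyticity and the $1/N$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giuliani, Mastropietro, Rychkov and Scola proved that the density exponent of fractional symplectic fermions in $d=1,2,3$ is analytic in the distance $\e$ from marginality. Their theorem requires the number $N$ of components to differ from $8$, and holds in a disc that depends on $N$. We remove both restrictions. For $N\ne8$ the fixed point, the exponent and the response functions are analytic in a disc independent of $N$. For $N=8$ there are exactly two weakly coupled fixed points. They are analytic in $\sqrt\e$, and we compute their anomalous exponent, which is of order $\sqrt\e$. We then prove that the exponent has an asymptotic expansion in $1/N$ to all orders, with factorial remainder bounds, and that the first correction is the one predicted by Fisher, Ma and Nickel. Finally, we show that analyticity with bounds uniform, or even polynomial, in $N$ cannot extend to a disc of radius larger than $d/6$.
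\end{abstract}

\tableofcontents

\section{Introduction}

Critical exponents are traditionally computed by expanding in one of two small parameters: the distance $\e$ from marginality, or the inverse of the number $N$ of field components. For long-range interactions both expansions go back to Fisher, Ma and Nickel \cite{FMN}. The first has a rigorous counterpart. Renormalization Group (RG) fixed points at small $\e$ were constructed for fermions in \cite{GK85} and for bosons in \cite{BMS}, and bosonic exponents were computed to first order in \cite{Sl}. Less is known about the second. It is asymptotic away from the critical point \cite{Ku}, and large $N$ has been used to construct a hierarchical fixed point \cite{GK83} and the three-dimensional Gross--Neveu model \cite{dC}.

We study the two expansions together for the fractional symplectic fermions of \cite{GMR}. These are $N$ Grassmann fields with propagator $\Omega_{ab}|k|^{-d/2-\e}$ and an $Sp(N)$ invariant quartic interaction. The fixed point was constructed in \cite{GMR}, and for a continuous RG flow in \cite{Gr}. The work closest to ours is \cite{GMRS}. Its Theorem 2.1 states that for each even $N\ge4$, $N\neq8$, there is a disc in $\e$ on which the fixed point with external fields exists and has discretely scale invariant response functions, with an analytic anomalous exponent $\eta_2=2\e\frac{N-2}{N-8}+O(\e^2)$. The estimates there lose a factor $N^2$ for each line of a spanning tree, so the disc they provide shrinks to a point as $N\to\infty$. The value $N=8$ is excluded because the one-loop beta function vanishes.

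We obtain three {\bf main results}.
\begin{enumerate}
\item The theorem holds for every even $N\ge4$, in a disc independent of $N$, provided that for $N=8$ one uses $\sqrt\e$ as the variable. In that case $\eta_2=\pm\sqrt{2\e/\delta_d}+O(\e)$, with an explicit $\delta_d>0$.
\item In this disc $\eta_2$ has an asymptotic expansion in $1/N$. The remainder of order $L$ is bounded by a constant times $L!\,(32/N)^L$. We compute the terms of order $1$ and $1/N$ exactly in $\e$.
\item The radius of such a disc is at most $d/6$, even if one allows the exponent to grow polynomially in $N$.
\end{enumerate}

Several ingredients are known. Convergence uniformly in the number of colours for a single-scale fermionic integral is due to \cite{FMRT}, and we use the proof of \cite{AR}. Our norm makes this property stable under the RG map. Wick ordering of the flow follows \cite{Sa}, and the formal invariant curve of Appendix \ref{appA} is in the spirit of \cite{Wi}. Square-root expansions at a degenerate one-loop beta function are familiar in physics \cite{Kh}. The two-loop integral and the $1/N$ coefficient that we need are known in formal perturbation theory for the long-range $O(n)$ model, which corresponds to ours when $n=-N$ \cite{FMN,BGH,CGS}. Here they are proved to describe an actual fixed point. To pass from uniform bounds to the $1/N$ expansion we borrow the polynomial method of random matrix theory \cite{CGTH,CGH}. Our proof also gives full scale invariance, which was obtained with a different cutoff in \cite{Gr} and is not the point of this paper.

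We do not compute the optimal radius, and we do not reach the crossover to the local model at $\e$ of order one. See Remark \ref{rem:range}.

\medskip
{\bf Outline.} Section \ref{s2} contains the definitions and the theorems. Section \ref{s3} bounds the RG map uniformly in $N$. Sections \ref{s4} and \ref{s5} construct the fixed point and the response functions. Section \ref{s6} treats the dependence on $N$. The explicit coefficients are computed in two appendices.

\section{The model and the main results}\label{s2}

\subsection{The RG map and the response functions}

Let $d\in\{1,2,3\}$, let $N\ge4$ be even, and let $\Omega$ be the standard symplectic matrix. Fix a radial cutoff $0\le\chi\le1$, equal to $1$ for $|k|\le1/2$ and to $0$ for $|k|\ge1$, in the Gevrey class of order $1/\sigma>1$. We write $\int_k=\int d^dk/(2\pi)^d$ and
\[
\alpha=\frac d2+\e,\qquad[\psi]=\frac d4-\frac\e2,\qquad
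\omega=\frac{|S^{d-1}|}{(2\pi)^d}=\frac{2}{(4\pi)^{d/2}\Gamma(d/2)} .
\]
The Grassmann field $\psi$ has propagator $\Omega_{ab}P$, and the fluctuation field $\zeta$ has propagator $\Omega_{ab}Q_\g$, where $\g>1$ and
\[
\hat P(k)=\chi(k)|k|^{-\alpha},\qquad \hat Q_\g(k)=(\chi(k)-\chi(\g k))|k|^{-\alpha}.
\]
We put $\psi^2=\Omega_{ab}\psi_a\psi_b$ and $\psi^4=(\psi^2)^2$.

A \emph{potential} $V(\phi,J,\psi)$ is a formal sum of monomials in $\psi$, a Grassmann external field $\phi$ and a commuting external field $J$. It is even in the Grassmann fields, and invariant under $Sp(N)$ and the Euclidean group. We identify potentials whose (anti)symmetrized kernels agree as distributions. With this convention the trimming map of \cite{GMR,GMRS} is the identity. We drop constants and multiples of $\int J$, and we consider the kernels of the terms $\phi\phi$ and $JJ$ without $\psi$ at non-coinciding points only. Terms without $\psi$ never influence the others under the RG map. We call $V$ \emph{normalized} if its $\phi\psi$ and $J\psi\psi$ kernels agree at zero momentum with those of $(\phi,\psi)=\int\phi_a\psi_a$ and $(J,\psi^2)=\int J\psi^2$.

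The RG map is $R_\g=D_\g S_\g$, with
\begin{equation}\label{RG}
\begin{split}
S_\g V&=\sum_{s\ge1}\frac1{s!}\,\mathbb E^T(\underbrace{V;\dots;V}_{s}),\\
D_\g V(\phi,J,\psi)&=V\big(\g^{\Delta_1-d}\phi(\cdot/\g),\ \g^{\Delta_2-d}J(\cdot/\g),\ \g^{-[\psi]}\psi(\cdot/\g)\big).
\end{split}
\end{equation}
Here $\mathbb E^T$ is the truncated expectation in $\zeta$ of potentials evaluated at $\psi+\zeta$. The addition principle for Gaussian integrals gives $R_\g R_{\g'}=R_{\g\g'}$, order by order in $V$.

Let $V^*$ be a fixed point, and write the second derivatives of $V^*(\phi,J,0)$ in $\phi$ and in $J$, at zero fields, as $\Omega_{ab}v_1(x)$ and $Nv_2(x)$. The generating function with infrared cutoff $\g^{-j}$ is $D_\g^{-j}V^*(\phi,J,0)$. Hence, as in \cite[Section 2.8]{GMRS}, the field and density response functions are
\begin{equation}\label{resp}
\mathcal G^*_{ab}(x)=\Omega_{ab}\lim_{j\to\infty}\g^{-2j\Delta_1}v_1(\g^{-j}x),\qquad
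\mathcal F^*(x)=N\lim_{j\to\infty}\g^{-2j\Delta_2}v_2(\g^{-j}x).
\end{equation}
We take these limits in $L^1_{\rm loc}(\mathbb R^d\setminus\{0\})$.

\subsection{Main results}

Define the variable $t$ by $\e=t$ if $N\ne8$, and by $\e=t^2$ if $N=8$. With $\Psi=\Gamma'/\Gamma$, let $\delta_d=\Psi(1)-2\Psi(d/4)+\Psi(d/2)$, that is,
\[
\delta_1=\pi+4\log2,\qquad\delta_2=4\log2,\qquad\delta_3=2-\pi+4\log2 .
\]
The weighted $L^1$ norm $\|\cdot\|_{5\kappa}$ below is defined in Section \ref{s3}.

\begin{theorem}[Analyticity for every $N$, uniformly in $N$]\label{T1}
There are $\e_0,\g_0,C>0$, depending only on $d$ and $\chi$, with the following property. For every even $N\ge4$ there are a normalized potential $V^*$ and a number $\eta_2$, analytic in $t$ on the disc $|\e|<\e_0$, such that:
\begin{enumerate}
\item $R_\g V^*=V^*$ with $\Delta_1=[\psi]$ and $\Delta_2=2[\psi]+\eta_2$. For $\g=\g_0$ the series \eqref{RG} converges on the whole disc. For every $\g>1$ the identity holds between power series in $t$. The potential $H^*=V^*(0,0,\cdot)$ satisfies $\|H^*\|_{5\kappa}\le C|t|$, and its quartic term is non-zero for $t\ne0$.
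\item The anomalous exponent satisfies
\[
\Big|\eta_2-2\e\,\frac{N-2}{N-8}\Big|\le C|\e|^2\quad(N\ne8),\qquad
\Big|\eta_2-t\sqrt{2/\delta_d}\Big|\le C|t|^2\quad(N=8).
\]
\item The limits \eqref{resp} exist and equal
\[
\mathcal G^*_{ab}(x)=\frac{A_1\,\Omega_{ab}}{(2\pi)^{d/2}|x|^{2\Delta_1}},\qquad
\mathcal F^*(x)=-\frac{2NA_2}{(2\pi)^{d}|x|^{2\Delta_2}},
\]
where $A_1,A_2$ are analytic in $t$ and $|A_i-1|\le C|t|$.
\item For each $\g\ge\g_0$ there is $r_\g>0$, independent of $N$, such that every solution $H\neq0$ of $R_\g H=H$ without external fields and with $|\e|+\|H\|_{5\kappa}<r_\g$ is one of the potentials $H^*$.
\end{enumerate}
\end{theorem}

Thus, for small $\e\ne0$, there is exactly one weakly coupled interacting fixed point if $N\ne8$, and there are exactly two if $N=8$. The proof also shows that $H^*$ determines the rest of the normalized fixed point, among potentials of finite norm with exponents close to the free ones. In particular, for $N\ne8$, $V^*$ and $\eta_2$ are the analytic continuations of those of \cite{GMRS}. To see this, apply uniqueness to a power of their scaling parameter, with a small constant $c$ in the weight of Section \ref{s3}.

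For the next statement we need
\begin{equation}\label{BT}
B_0=\frac{\Gamma(\e)\,\Gamma(\frac d4-\frac\e2)^2}{(4\pi)^{d/2}\,\Gamma(\frac d2-\e)\,\Gamma(\frac d4+\frac\e2)^2},\qquad
T_0=\frac{\Gamma(-\e)\,\Gamma(\frac d4-\frac\e2)\,\Gamma(\frac d4+\frac{3\e}2)}{(4\pi)^{d/2}\,\Gamma(\frac d2+\e)\,\Gamma(\frac d4+\frac\e2)\,\Gamma(\frac d4-\frac{3\e}2)} .
\end{equation}

\begin{theorem}[The $1/N$ expansion]\label{T2}
The constants $\e_0$ and $C$ can be chosen so that the following holds. There are functions $a_j$, analytic in $|\e|<\e_0$ and independent of $N$, such that for all $L\ge1$ and all even $N\ge4$, $N\neq8$,
\begin{equation}\label{1N}
\Big|\eta_2(\e)-\sum_{j<L}\frac{a_j(\e)}{N^j}\Big|\le C|\e|\,L!\,\Big(\frac{32}N\Big)^L .
\end{equation}
The first two are
\begin{equation}\label{a1}
a_0(\e)=2\e,\qquad a_1(\e)=2\omega\Big(\frac1{B_0}-\frac{2T_0}{B_0^2}\Big).
\end{equation}
\end{theorem}

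\begin{theorem}[How far uniform analyticity can extend]\label{T3}
Let $\mathcal D\ni0$ be a bounded simply connected domain. Suppose that, for some $A>0$ and all large even $N$, the function $\eta_2$ continues analytically to $\mathcal D$ with $|\eta_2|\le N^A$. Then all the $a_j$ continue analytically to $\mathcal D$, and for every $L$ we have $\eta_2=\sum_{j<L}a_jN^{-j}+O(N^{-L})$, locally uniformly in $\mathcal D$. Consequently $-d/6\notin\mathcal D$.
\end{theorem}

\begin{remark}\label{rem:range}
At large $N$ the long-range regime is expected to be $0<\e<\min\{d/2,\,2-d/2\}$. One would like a disc, uniform in $N$, that covers this interval. Theorem \ref{T3} shows that there is none in $d=1,2$, since necessarily $\e_0\le d/6$. In $d=3$ the endpoint $\e=1/2$ can at best lie on the boundary. Continuation along the positive axis, and the radius of convergence at a given $N$, remain open.
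\end{remark}

\subsection{Structure of the proof}

We treat the component index like a position: one index is fixed and the others are summed. In the resulting norm $\psi^4/N$ has size one, and all bounds on the RG map are uniform in $N$. We then solve the fixed point equation for $\e$ as a function of the quartic coupling $g$. This requires no non-degeneracy, so $N=8$ becomes special only when $\e(g)$ is inverted. The Taylor coefficients of $\eta_2$ are rational functions of $1/N$ of controlled degree, and Theorem \ref{T1} bounds them at all even $N\neq8$. Polynomial interpolation then gives Theorems \ref{T2} and \ref{T3}.

\section{Bounds on the renormalization map}\label{s3}

From now on $\Delta_1=[\psi]$, $\Delta_2=2[\psi]+\eta$ and $|\e|,|\eta|\le1/50$. Constants $C$ depend on $d$ and $\chi$. Constants $C_\g$ may also depend on $\g$, in a locally bounded way. \emph{None depends on $N$.}

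Fix $\kappa\ge1$ with $\kappa^2\ge\int_k\mathbf 1_{|k|\le1}|k|^{-d/2-1/50}$. The Gevrey condition gives $c>0$, independent of $\g$, such that
\begin{equation}\label{decay}
|\partial^pQ_\g(x)|\le C_\g\, e^{-2c|x/\g|^\sigma},\qquad|p|\le4;
\end{equation}
see \cite[Appendix A]{GMR}. We use the weights $w=\exp(c\,{\rm St}^\sigma)$ and $w_\g=w(\cdot/\g)$, where ${\rm St}$ is the length of the shortest tree connecting a set of points, additional vertices being allowed.

\subsection{Norms}

A term of type $(n,m,l)$ is represented as
\[
\sum_{a,b,p}\int K_{a,b,p}(dx\,dy\,dz)\prod_{i=1}^n\phi_{a_i}(x_i)\prod_{i=1}^mJ(y_i)\prod_{i=1}^l\partial^{p_i}\psi_{b_i}(z_i),\qquad|p_i|\le2 .
\]
For each $p$, the kernel is a translation invariant measure with values in the $Sp(N)$ invariant tensors. We set
\begin{equation}\label{norm}
|K|_w=\frac1N\sum_{a,b,p}\int^*w\,|K_{a,b,p}|,
\end{equation}
where the star means that one point is held fixed. The signed permutation matrices in $Sp(N)$ act transitively on the $N$ components. This gives the property on which uniformity rests:
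\begin{equation}\label{fix}
\text{$\frac1N\sum_{a,b}|K_{a,b,p}|$ equals the sum of $|K_{a,b,p}|$ with any one component index fixed.}
\end{equation}

For a potential of degree $(n,m)$ in $(\phi,J)$, let $\|V\|_h=\sum_lh^l\inf|K|_w$, where the infimum is over the representations of its term of type $(n,m,l)$. Kernels that represent zero form a closed subspace, so this is a complete norm. We write $\|\cdot\|=\|\cdot\|_{4\kappa}$, and $\BB^{n,m}$ for the corresponding Banach space. The operations below depend only on the kernels as distributions, so we may estimate them on any representation.

For $(n,m)=(2,0)$ and $(0,2)$ we also need a stronger norm. Put $q=4$ in the first case and $q=4/3$ in the second. In \eqref{norm}, fix the position of one external field and integrate only over $z$. This leaves a measure in the position of the other external field. The norm $\|\cdot\|^\sharp_h$ is defined by adding to $|K|_w$ the $L^q$ norm of the density of this measure (infinite if there is no density).

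\subsection{Integrating out}

Let $W$ be Wick ordering with respect to $P$. Thus $W^{\pm1}$ is Gaussian convolution with propagator $\mp\Omega P$.

\begin{lemma}\label{Ltree}
We have $\|W^{\pm1}V\|_h\le\|V\|_{h+\kappa}$, and the same for $\|\cdot\|^\sharp$. Moreover, with the weight $w_\g$ on the left side,
\begin{equation}\label{tree}
\frac1{s!}\|\mathbb E^T(V_1;\dots;V_s)\|_{h}\le C_\g^s\prod_{i=1}^s\|V_i\|_{h+2\kappa}.
\end{equation}
If the total degree is $(2,0)$ or $(0,2)$, the left side may be taken in the norm $\|\cdot\|^\sharp$. In that case $\|\cdot\|^\sharp$ is needed on the right only for a $V_i$ that contains both external fields.
\end{lemma}

\begin{proof}
We use the Brydges--Kennedy formula \cite{BK} in the form of \cite[Section II]{AR}. A truncated expectation of $s$ monomials is a sum over trees on $\{1,\dots,s\}$, over the two legs joined by each edge, and over the subset of the other legs that remain external. Each summand is, up to a sign, the product of the edge propagators times an average of determinants. The entries of a determinant are the propagators between the remaining legs, multiplied by $\theta_{ij}$, where $\theta$ is positive semidefinite with unit diagonal. Since $\hat Q_\g$ is supported in $|k|\le1$ and $\int_k|\hat Q_\g|\le\kappa^2$, Gram's inequality bounds the determinant by $\kappa$ per leg, whatever the component indices are.

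The weight $w_\g$ of the result is at most the product of the weights of the $s$ kernels and of $e^{c|x/\g|^\sigma}$ over the edges. Root the tree at $1$, and sum over positions and indices starting from the leaves. Each edge carries a matrix $\Omega$, so an index of the parent fixes one index of the child. By \eqref{fix} and \eqref{decay}, a child together with its edge contributes at most $C_\g|K|_w$. The root, with the prefactor $1/N$, contributes $|K|_w$.

A vertex with $l$ legs and degree $k$ in the tree carries the combinatorial factor
\[
\frac{l!}{(l-k)!}(h+\kappa)^{l-k}\le k!\,(h+2\kappa)^l .
\]
By Cayley's formula the sum of $\prod_ik_i!$ over trees is at most $8^ss!$. This proves \eqref{tree}. The bound on $W^{\pm1}$ is the case $s=1$, with $\mp P$ in place of $Q_\g$. There are then no edges, so no decay is needed.

Finally, keep the distance between two external fields fixed in the same estimate. The resulting bound is a convolution of positive measures along the path that joins them in the tree. By Young's inequality it suffices to take one factor in $L^q$. We take an edge of the path if there is one, and otherwise the kernel that contains both fields.
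\end{proof}

\subsection{Dilatation}

Put $e_2=\frac12\int\psi^2$ and $e_4=\frac1{4N}\int\psi^4$. Then $\|e_2\|_h=h^2/2$ and $\|e_4\|_h=(1-2/N)h^4/4$.

For a term of type $(0,0,2)$, $(0,0,4)$, $(1,0,1)$ or $(0,1,2)$, the \emph{local part} is obtained by keeping $p=0$ and moving all fields to one point. It does not depend on the representation, since it can be read off on slowly varying fields. Taking it does not increase the norm. By $Sp(N)$ invariance it is a multiple of $e_2$, $e_4$, $(\phi,\psi)$ or $(J,\psi^2)$ respectively. We denote the coefficients of $e_2$ and $e_4$ by $\pi_2$ and $\pi_4$. Writing $\II^{n,m}$ for the potentials with vanishing local parts, we have
\[
\BB^{0,0}=\CC e_2\oplus\CC e_4\oplus\II^{0,0},\qquad
\BB^{1,0}=\CC(\phi,\psi)\oplus\II^{1,0},\qquad
\BB^{0,1}=\CC(J,\psi^2)\oplus\II^{0,1},
\]
with projections bounded uniformly in $N$. The map $D=D_\g$ preserves these decompositions, and multiplies the four local terms by $\g^\alpha$, $\g^{2\e}$, $1$ and $\g^\eta$.

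\begin{lemma}\label{Ldil}
There is $\g_0\ge5^5$, independent of $N$, such that for $\g\ge\g_0$ the map $D$ has norm at most $1/2$ on the three spaces $\II^{n,m}$, and on all terms with $n+m\ge2$ except those of type $(0,2,0)$. The same holds in $\|\cdot\|^\sharp$ for terms with $l\ge2$.
\end{lemma}

\begin{proof}
For a kernel with $|p|$ derivatives in total, $|DK|_w=\g^{{\rm Re}\,\ell}|K|_{w_\g}$, where
\begin{equation}\label{dim}
\ell=d-n(d-\Delta_1)-m(d-\Delta_2)-l[\psi]-|p| .
\end{equation}
For the $L^q$ part of $\|\cdot\|^\sharp$ one adds $d(1-1/q)$ to $\ell$. In the cases listed in the lemma the real part of the exponent is at most $-1/8$, with the following possible exceptions: the four types above with $p=0$, and the type $(0,0,2)$ with $|p|=1$.

In these cases we Taylor expand the fields $\psi$ around one point, which is the position of the external field if there is one. We stop when the remainder has two derivatives for the type $(0,0,2)$, and one derivative otherwise. The terms of order zero vanish because the local part does. The local terms of order one are multiples of $\int\Omega_{ab}\psi_a\partial\psi_b=0$. The remainders have ${\rm Re}\,\ell\le-1/8$. They cost a factor $C(1+{\rm St})^2$, and $(1+{\rm St})^2w_\g\le Cw$ for $\g\ge2$. So the norm of $D$ is at most $C\g^{-1/8}$.
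\end{proof}

\subsection{The map in Wick ordered form}

Write $V=WU$ and $\mathsf R_\g=W^{-1}R_\g W$, with $\g\ge\g_0$. By Lemma \ref{Ltree}, the maps $W$ and $S_\g$ take the parameter $h$ from $4\kappa$ to $3\kappa$ and then to $\kappa$. By \eqref{dim}, $D$ restores the weight $w$ and raises $h$ to $\g^{{\rm Re}[\psi]}\kappa\ge5\kappa$, at the price of a factor $C_\g$. Then $W^{-1}$ brings $h$ back to $4\kappa$. Therefore the $s$-linear part of $\mathsf R_\g$ is bounded by $C_\g^s$ in the norm $\|\cdot\|$, and it is analytic in $\e$ and $\eta$. Since $P-Q_\g=\g^{-2[\psi]}P(\cdot/\g)$, the linear part is exactly $D$. In particular, on a ball of $\BB^{0,0}$ whose radius is independent of $N$,
\begin{equation}\label{wick}
\mathsf R_\g U=DU+\mathcal N(U),\qquad\|\mathcal N(U)\|\le C_\g\|U\|^2,
\end{equation}
with $\mathcal N$ analytic in $(U,\e)$.

\section{Solution of the fixed point equation}\label{s4}

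Fix $\g\ge\g_0$. In this section all smallness conditions on $g$, and all terms $O(g)$, are uniform in $N$.

\subsection{The equation without external fields}

Let $\XX=\CC e_2\oplus\II^{0,0}$. The operator $1-D$ has a uniformly bounded inverse on $\XX$. For $U=g(e_4+X)$, with $g\ne0$ and $X\in\XX$, and for small $\e$, the equation $\mathsf R_\g U=U$ reads
\begin{equation}\label{FPE}
\e=\frac{\log\big(1-g^{-1}\pi_4\mathcal N(U)\big)}{2\log\g},\qquad
X=g^{-1}(1-D)^{-1}(1-e_4\pi_4)\,\mathcal N(U).
\end{equation}
By \eqref{wick}, the right sides are analytic in $(g,\e,X)$, including at $g=0$, and are $O(g)$ on $\{|\e|<1/50,\ \|X\|<1\}$. By Cauchy's estimate, for small $g$ they define a contraction of the closed set of half this size. Hence \eqref{FPE} has a unique solution $\e(g)$, $X(g)$ in that set. It is analytic in $g$ and is $O(g)$. We put $U^*(g)=g(e_4+X(g))$ and $H^*=WU^*$. Since $H^*=R_\g H^*$, we have $\|H^*\|_{5\kappa}=O(g)$. Also $\pi_4H^*=g+O(g^2)$.

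Conversely, let $U$ be a fixed point with $|\e|+\|U\|$ small, and let $g=\pi_4U$. The $\XX$ component of the equation gives $\|U-ge_4\|\le C_\g\|U\|^2$, hence $\|U-ge_4\|\le C_\g|g|^2$. So either $U=0$, or $U=U^*(g)$ and $\e=\e(g)$. This applies to $U=W^{-1}H$ whenever $\|H\|_{5\kappa}$ is small.

\subsection{The linear terms and the scaling exponents}

Let $\TT$ be the derivative of $\mathsf R_\g$ at $U^*$. On each $\BB^{n,m}$ we have $\TT=D+O(g)$, uniformly in $(n,m)$.

Consider $\BB^{0,1}$, and put $\eta=0$ in $D$ for the moment. By Lemma \ref{Ldil} and analytic perturbation theory, the spectrum of $\TT$ outside the disc of radius $3/4$ is one simple eigenvalue $z=1+O(g)$, with eigenvector $O_J=(J,\psi^2)+O(g)$. Both are analytic in $g$. Restoring $\eta$ multiplies $\TT$ by $\g^\eta$. Therefore the fixed point equation requires
\begin{equation}\label{eta}
\eta=\eta(g):=-\log z/\log\g .
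\end{equation}
We multiply $O_J$ by the factor $1+O(g)$ that makes $WO_J$ normalized.

On $\BB^{1,0}$ there is likewise a single eigenvalue near $1$, and it equals $1$. The reason is the one given in \cite[Section 4.2.1]{GMRS}. Let $\mathfrak K\subset\II^{1,0}$ be the closed subspace of potentials that vanish when $\phi$ is constant. It is invariant under $W$ and $\TT$, and $\TT$ has norm at most $3/4$ on it. In every term of $(\TT-1)(\phi,\psi)$ the field $\phi$ is convolved with the rescaled $Q_\g$. As $\hat Q_\g(0)=0$, this potential lies in $\mathfrak K$. Inverting $1-\TT$ on $\mathfrak K$ gives a fixed vector in $(\phi,\psi)+\mathfrak K$. This justifies the choice $\Delta_1=[\psi]$.

\subsection{Higher orders in the external fields}

For $n+m\ge2$ the equation has the form $U_{n,m}=\TT U_{n,m}+F_{n,m}$, where $F_{n,m}$ is built from terms of lower degree. The series for $F_{n,m}$ converges in a disc independent of $(n,m)$, because all but at most $n+m$ of its arguments equal $U^*$. By Lemma \ref{Ldil} we can invert $1-\TT$, and we obtain a unique analytic solution by induction on $n+m$.

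For $(n,m)=(2,0)$ and $(0,2)$ we do this only for the terms with $l\ge2$, and we use the norm $\|\cdot\|^\sharp$. This is allowed because in $F_{n,m}$ the two external fields belong to different arguments.

It remains to find $v_1$ and $v_2$. In terms of $V=WU$, their equations are
\begin{equation}\label{veq}
v_i(x)=\g^{2\Delta_i}v_i(\g x)+b_i(x),\qquad\|w\,b_i\|_{L^q}\le C_\g .
\end{equation}
Here $b_i$ is produced by $R_\g$ from the terms already constructed, and is analytic in $g$. Its bound is the last part of Lemma \ref{Ltree}. The series
\begin{equation}\label{vsol}
v_i(x)=\sum_{j\ge0}\g^{2j\Delta_i}b_i(\g^jx)
\end{equation}
converges in $L^q(|x|>\delta)$ for every $\delta>0$, because of the weight. It is the only solution that decays faster than every power, since a non-zero solution of the homogeneous equation cannot do so. This completes the construction of $V^*(g)$.

\subsection{From $g$ to $\e$. Independence of $\g$}

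In Appendix \ref{appA} we prove, for the fixed $\g$ under consideration, that
\begin{equation}\label{low}
\e(g)=\frac\omega2\Big(1-\frac8N\Big)g+O(g^2),\qquad\eta(g)=\omega\Big(1-\frac2N\Big)g+O(g^2),
\end{equation}
\begin{equation}\label{low8}
\e(g)=\frac9{32}\,\omega^2\delta_d\,g^2+O(g^3)\qquad\text{if }N=8 .
\end{equation}
If $N\ne8$, then $|1-8/N|\ge1/5$. Since $\e(g)$ is bounded on a disc independent of $N$, it is injective on a smaller such disc. Its inverse $g(\e)=O(\e)$ is analytic for $|\e|<\e_0$, with $\e_0$ independent of $N$. If $N=8$, then $\e(g)=t(g)^2$, where $t(g)=\frac34\omega\sqrt{\delta_d/2}\,g+O(g^2)$ is analytic and locally invertible. Put $\eta_2=\eta(g(t))$. Taking $\g=\g_0$, we get items 1 and 2 of Theorem \ref{T1} for this value of $\g$.

Now let $\g'\ge\g_0$, and let $g$ be small depending on $\g'$. The maps $\mathsf R_\g$ and $\mathsf R_{\g'}$ commute near $0$. Hence $\mathsf R_{\g'}U^*(g)$ is a fixed point of $\mathsf R_\g$ with the same $\e$. By uniqueness it equals $U^*(\vartheta(g))$, where $\vartheta(g)=g+O(g^2)$ is analytic and $\e\circ\vartheta=\e$. Thus $t\circ\vartheta=\pm t$. The sign is $+$ because $\vartheta'(0)=1$, so $\vartheta(g)=g$.

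At this common fixed point the operators $\TT$ for $\g$ and for $\g'$ commute. So $O_J$ is an eigenvector for every $\g'$, with an eigenvalue $z(\g')$ that is multiplicative in $\g'$. Each Taylor coefficient in $g$ of $\log z(\g')$ is an additive, locally bounded function of $\log\g'$, and is therefore linear. So \eqref{eta} does not depend on $\g$. In the same way the term linear in $\phi$ is fixed for every $\g'$. Thus $R_{\g'}V^*$ is a fixed point of $R_\g$ that agrees with $V^*$ in degrees $n+m\le1$. By uniqueness it equals $V^*$.

For $1<\g'<\g_0$ we have $R_{\g'}V^*=R_{\g'}R_{\g_0}V^*=R_{\g'\g_0}V^*=V^*$ as power series. This completes the proof of items 1 and 4.

\section{The response functions}\label{s5}

We prove item 3 of Theorem \ref{T1}. Let $\g=\g_0$, and put $(\mathsf E_\tau F)(x)=\tau^{2\Delta_i}F(\tau x)$ for $\tau>0$. This map multiplies the $L^q$ norm by $\tau^{2{\rm Re}\Delta_i-d/q}$. By our choice of $q$ the exponent is at least $1/8$. Therefore
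\[
v_i^\infty=\sum_{j\in\mathbb Z}\mathsf E_{\g^j}b_i
\]
converges in $L^q_{\rm loc}(\mathbb R^d\setminus\{0\})$, uniformly in $g$ and $N$. It is invariant under $\mathsf E_\g$, and $v_i^\infty-v_i\in L^q(\mathbb R^d)$.

Let $\g'\ge\g_0$. For small $g$, equation \eqref{veq} also holds with $\g'$, so $v_i-\mathsf E_{\g'}v_i\in L^q$. Then $v_i^\infty-\mathsf E_{\g'}v_i^\infty$ belongs to $L^q$ and is invariant under $\mathsf E_\g$. It must vanish, and by analyticity it vanishes on the whole disc. Taking ratios of values of $\g'$, we see that $v_i^\infty$ is invariant under every $\mathsf E_\tau$. It follows that $\mathsf E_\tau v_i\to v_i^\infty$ as $\tau\to0$, so the limits \eqref{resp} exist for every scaling parameter.

Being radial, $v_i^\infty$ is a multiple of $|x|^{-2\Delta_i}$. Integrating over a thin annulus shows that the coefficient is analytic in $g$ and bounded uniformly in $N$. At $g=0$, $V^*$ is the free fixed point \cite[Section 2.2.1]{GMRS}. There $v_1$ is the Fourier transform of $(1-\chi(k))|k|^{-d/2}$, and $v_2=-2v_1^2$. Since $v_1(x)=(2\pi|x|)^{-d/2}+O(1)$ as $x\to0$, we get $A_1=A_2=1$ at $g=0$. The Schwarz lemma gives $|A_i-1|\le C|t|$. This concludes the proof of Theorem \ref{T1}.

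\section{The dependence on $N$}\label{s6}

\subsection{Structure of the Taylor coefficients}

\begin{lemma}\label{Lpoly}
For $N\ne8$ write $\eta_2=\sum_{k\ge1}c_k\e^k$. Then $c_k=c_k(1/N)$, where
\[
c_k(x)=\frac{q_k(x)}{(1-8x)^{2k}}
\]
and $q_k$ is a polynomial of degree at most $2k$, independent of $N$.
\end{lemma}

\begin{proof}
Let $\rho(x,y)=\Omega_{ab}\psi_a(x)\psi_b(y)=\rho(y,x)$. For a propagator $\Omega P$ there are two kinds of contraction:
\begin{equation}\label{rules}
\rho(x,y)\longmapsto NP(x-y),\qquad\rho(x,y)\rho(x',y')\longmapsto-P(y-x')\rho(x,y').
\end{equation}
Consider terms $N^{1-j-i}\int K\rho\cdots\rho$, with $i\ge0$, with $j$ possibly differentiated factors $\rho$, and with a scalar kernel $K$ independent of $N$. Give such a term the weight $i+j-1$. A contraction that joins two terms adds their weights. A contraction within one term lowers the weight by one if it is of the first kind, and preserves it if it is of the second kind.

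Call a series in $g$ \emph{admissible} if its $k$-th coefficient is a finite sum of terms of weight at most $k$. Call a scalar series admissible if its $k$-th coefficient is a polynomial in $1/N$ of degree at most $k$. A connected graph can be evaluated by contracting a spanning tree first, so $\mathsf R_\g$ preserves admissibility. So do multiplication by an admissible scalar series, and substitution of such a series, without constant term, for $\e$. So do the projections and the inverse of $1-D$, because the operations in Lemma \ref{Ldil} act on the scalar kernels only. Finally, if $U$ is admissible, then so is $g^{-1}\pi_4U$.

The series $ge_4$ is admissible, and each iteration of \eqref{FPE} fixes one more Taylor coefficient. Hence $U^*$ and $\e(g)$ are admissible. The same induction, started from $(J,\psi^2)$, which has weight zero, applies to the eigenvalue problem for $z$. So $\eta(g)$ is admissible.

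Put $\beta=1-8/N$, $g=\beta y$ and $\e=\beta^2\tau$. By \eqref{low}, $\tau=\frac\omega2y+\dots$, and the coefficient of $y^k$ is a polynomial in $1/N$ of degree at most $2(k-1)$. The inverse series $y(\tau)$ has the same property. The coefficient of $y^k$ in $\eta$ has degree at most $2k$. Hence so does the coefficient of $\tau^k$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1} and Cauchy's estimate, $|c_k(1/N)|\le C^k$ for all even $N\ge4$, $N\ne8$. In particular $|q_k(1/N)|\le C^k$ for even $N\ge10$.

Let $K=2k$, and interpolate $q_k$ at the points $x_i=1/(10K+2i)$, $0\le i\le K$. We have $|x_i-x_j|\ge|i-j|/(72K^2)$. For complex $|x|\le1/K$ we have $|x-x_i|\le2/K$. Lagrange's formula gives
\[
|q_k(x)|\le C^k\sum_{i=0}^K\frac{(144K)^K}{i!\,(K-i)!}\le C^k(288e)^K .
\]
Therefore, for some $C_1$, the bound $|c_k(x)|\le C_1^k$ holds both on the disc $|x|\le1/(16k)$ and at all the points $1/N$ above. The Taylor coefficients of $c_k$ at $0$ then satisfy $|c_{k,j}|\le C_1^k(16k)^j$. We claim that
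\[
\Big|c_k(1/N)-\sum_{j<L}c_{k,j}N^{-j}\Big|\le3\,C_1^k\,(32k/N)^L .
\]
If $N\ge32k$, this follows by summing the tail of the Taylor series. If $N<32k$, bound the first term by $C_1^k$, and the $j$-th term of the sum by $2^{-j}C_1^k(32k/N)^L$.

Now use $k^L\le L!\,e^k$, multiply by $|\e|^k$, and sum over $k\ge1$. If $\e_0\le1/(2eC_1)$, we obtain \eqref{1N} with $a_j=\sum_kc_{k,j}\e^k$. Formula \eqref{a1} is proved in Appendix \ref{appB}. \qed

\subsection{Proof of Theorem \ref{T3}}

Let $\Theta$ map the unit disc conformally onto $\mathcal D$, with $\Theta(0)=0$. The $k$-th Taylor coefficient $\tilde c_k(1/N)$ of $\eta_2\circ\Theta$ is a linear combination of $c_1,\dots,c_k$. So $\tilde c_k(x)=\tilde q(x)(1-8x)^{-K}$, where $\tilde q$ is a polynomial of degree at most $K=2k$. The hypothesis gives $|\tilde q(1/N)|\le|\tilde c_k(1/N)|\le N^A$ for large even $N$.

Let $k$ be large, $N_1=8K^2$, $I=[0,1/N_1]$ and $M=\max_I|\tilde q|$. Markov's inequality gives $|\tilde q'|\le2K^2N_1M$ on $I$. Every point of $I$ lies within $2/N_1^2$ of some $1/N$ with $N$ even and $N_1\le N\le N_1^2$. Hence $M\le N_1^{2A}+M/2$, that is, $M\le2N_1^{2A}$.

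Iterating Markov's inequality, we see that each derivative of $\tilde c_k$ is bounded on $I$ by a power of $k$. Thus the Taylor coefficients $\tilde c_{k,j}$ grow polynomially in $k$ for each $j$, and $a_j\circ\Theta$ is analytic in the unit disc. Moreover, for some $C_L$ and $A_L$,
\[
\Big|\tilde c_k(1/N)-\sum_{j<L}\tilde c_{k,j}N^{-j}\Big|\le C_L\,k^{A_L}N^{-L}.
\]
For $N\ge N_1$ this is Taylor's theorem. For large $N<N_1$, bound each term separately and use $1\le(N_1/N)^L$. For the finitely many small $k$ it is immediate. Summing over $k$ proves the expansion on compact subsets of $\mathcal D$.

At $\e=-d/6$, the function $B_0$ in \eqref{BT} is finite and non-zero, while $T_0$ has a pole. By \eqref{a1}, $a_1$ has a pole there. Hence $-d/6\notin\mathcal D$. \qed

\appendix

\section{Proof of (\ref{low}) and (\ref{low8})}\label{appA}

In both appendices there are no external fields, $R=R_\g$, and all series are formal. A series is called \emph{regular} if each coefficient is analytic in $\e$ in some neighbourhood of $0$.

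\subsection{Reduction to Feynman integrals}

\begin{lemma}\label{LA1}
There are regular series $H(u)$, $O(u)$, $f(u)=\g^{2\e}u+\dots$ and $z(u)=1+\dots$, with $H(0)=0$, $\pi_4H(u)=u$ and $\pi_2O(u)=1$, such that
\[
R(H(u))=H(f(u)),\qquad R'(H(u))\,O(u)=\g^\alpha z(u)\,O(f(u)).
\]
The coefficients of $f$, $z$ and $\pi_2H$ are polynomials in $1/N$. For $\e=\e(g)$ and $u_*=\pi_4H^*=g+O(g^2)$,
\begin{equation}\label{star}
f(u_*)=u_*,\qquad z(u_*)=\g^{-\eta(g)} .
\end{equation}
\end{lemma}

\begin{proof}
We first work with $\mathsf R$ and the parameter $g$. We look for a curve $ge_4+\sum_{k\ge2}g^kX_k$ and a vector $e_2+\sum_{k\ge1}g^kY_k$, with $X_k\in\XX$ and $Y_k\in\CC e_4\oplus\II^{0,0}$. At order $k$, the two equations prescribe
\[
(\g^{2\e k}-D)X_k+f_ke_4\qquad\text{and}\qquad(\g^{\alpha+2\e k}-D)Y_k+\g^\alpha z_ke_2
\]
in terms of coefficients already found. By Lemma \ref{Ldil} they have unique solutions, analytic near $\e=0$. These are polynomial in $1/N$ in the sense of the proof of Lemma \ref{Lpoly}.

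The equation $f(g)/g=1$ determines $\e$ as a series in $g$. Substituting it in the curve gives a formal solution of \eqref{FPE}, and such a solution is unique. So $f(g)=g$ at $\e=\e(g)$, and the curve then reduces to $U^*(g)$. Setting $J=1$ in $O_J$ gives an eigenvector $2e_2+O(g)$ of $\mathsf R'(U^*)$, with eigenvalue $\g^{d-\Delta_2}=\g^{\alpha-\eta}$. The formal perturbation of a simple eigenvalue is unique, so $z=\g^{-\eta}$.

Finally apply $W$, change the parameter from $g$ to $u=g+O(g^2)$, and rescale the vector so that $\pi_2O=1$. These changes are regular, and they preserve \eqref{star}.
\end{proof}

We now work up to an arbitrary fixed order, with $\e>0$ small depending on that order. Identities between regular series obtained in this way extend to complex $\e$. Define $u(\lambda)=\lambda+\dots$ and $Z(\lambda)=1+\dots$ by
\begin{equation}\label{lin}
u(\g^{2\e}\lambda)=f(u(\lambda)),\qquad Z(\g^{2\e}\lambda)=z(u(\lambda))\,Z(\lambda).
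\end{equation}
Let $H_M$ be the effective potential obtained from $\nu e_2+\lambda e_4$ by integrating out a field with propagator $(\chi(\g^{-M}k)-\chi(k))|k|^{-\alpha}$.

\begin{lemma}\label{LA2}
There are series $\nu=\nu_M(\lambda)=O(\lambda)$ at which, coefficient by coefficient as $M\to\infty$,
\[
H_M\to H(u(\lambda)),\qquad\partial_\nu H_M\to Z(\lambda)\,O(u(\lambda)).
\]
In particular $\pi_4H_M\to u(\lambda)$ and $\partial_\nu\pi_2H_M\to Z(\lambda)$.
\end{lemma}

\begin{proof}
On series in $\lambda$ define $(\mathbf RV)(\lambda)=R(V(\g^{-2\e}\lambda))$. Then $H(u(\lambda))$ is fixed by $\mathbf R$. By scaling, $H_M=\mathbf R^M(\tilde\nu e_2+\lambda e_4)$, where $\tilde\nu(\g^{-2\e M}\lambda)=\g^{-\alpha M}\nu(\lambda)$. For $0\le j\le M$, let $\xi_{j,k}$ be the coefficient of $\lambda^k$ in
\[
W^{-1}\big[\mathbf R^j(\tilde\nu e_2+\lambda e_4)-H(u(\lambda))\big].
\]
Then $\xi_{j+1,k}-\g^{-2\e k}D\xi_{j,k}$ is a continuous polynomial in $\xi_{j,1},\dots,\xi_{j,k-1}$, without constant term and independent of $j$ and $M$.

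The operator $\g^{-2\e k}D$ expands along $e_2$. It contracts on $\II^{0,0}$, and along $e_4$ if $k\ge2$. The components of $\xi_{0,k}$ other than the one along $e_2$ do not depend on $M$ or $\tilde\nu$, and they vanish for $k=1$. Choose the coefficients of $\tilde\nu$ successively so that $\pi_2\xi_{M,k}=0$. Solve for the $e_2$ component backwards from $j=M$, and for the others forwards from $j=0$. Induction on $k$ gives $\|\xi_{j,k}\|\le C_k\theta_k^j$, with $C_k$ and $\theta_k<1$ independent of $M$. This proves the first limit.

The vector $\partial_\nu H_M$ is obtained from $e_2$ by applying $\g^{-\alpha}\mathbf R'$ at each of the $M$ points of this orbit. At the fixed point, this operator leaves $Z(\lambda)O(u(\lambda))$ invariant. The difference of the two vectors vanishes at order $0$. At order $k\ge1$ it obeys a recursion of the same kind, with linear part $\g^{-\alpha-2\e k}D$, which contracts in every direction. This proves the second limit.
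\end{proof}

By \eqref{rules}, the Feynman rules for $H_M$ are those of a commuting field $\varphi$ with $n=-N$ components and action $\frac\nu2\varphi^2+\frac\lambda{4n}(\varphi^2)^2$, under the correspondence $\psi^2=-\varphi^2$. The propagator vanishes at zero momentum, so only one-particle irreducible graphs contribute to $\pi_2$ and $\pi_4$. In the integrals below the limit $M\to\infty$ exists by dominated convergence, and the propagator becomes $G_0(k)=(1-\chi(k))|k|^{-\alpha}$.

\subsection{Two integrals}

For a formal variable $\mu$, put
\[
G=\frac{G_0}{1+\mu G_0},\qquad B(k)=\int_pG(p)G(k-p),\qquad T(k)=\int_pG(p)^2G(k-p).
\]
Let $P_0(k)=|k|^{-\alpha}$. The convolution formula for powers gives, for small $\e>0$,
\[
\int_pP_0(p)P_0(k-p)=B_0|k|^{-2\e},\qquad\int_pP_0(p)^2\,[P_0(k-p)-P_0(k)]=T_0|k|^{-\alpha-2\e},
\]
with $B_0,T_0$ as in \eqref{BT}. The second identity is the analytic continuation of the unsubtracted one, which holds for $\e<0$. Each of $B(0)$, $B_0$ and $-T_0$ equals $\omega/(2\e)$ plus a regular term. More precisely, $B_0=\omega/(2\e)+\omega\delta_d/2+O(\e)$.

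For $|k|\ge1$, and for each coefficient in $\mu$, the left sides of
\begin{equation}\label{asy}
\begin{split}
B(k)-B_0|k|^{-2\e}&=O(|k|^{-1/3}),\\
T(k)-|k|^{-\alpha}\big(B(0)+T_0|k|^{-2\e}\big)&=O(|k|^{-d/2-1/3})
\end{split}
\end{equation}
are analytic near $\e=0$, and the bounds hold uniformly there. Indeed, with $E=G-P_0$, the left sides equal
\[
\int_p(G+P_0)(p)E(k-p)\quad\text{and}\quad\int_pG(p)^2E(k-p)+\int_p(G^2-P_0^2)(p)\,[P_0(k-p)-P_0(k)].
\]
Up to changes $O(\e)$ in the exponents, $E(p)$ is bounded by a constant times $|p|^{-d/2}(1+|p|)^{-d/2}$, and $G^2-P_0^2$ by a constant times $|p|^{-d}(1+|p|)^{-d/2}$. The square bracket is $O(|p||k|^{-d/2-1})$ for $|p|\le|k|/2$. So the two expressions are $O(|k|^{-1/2})$ and $O(|k|^{-d/2-1/2})$, up to such changes and logarithms. This gives \eqref{asy}. For $|k|\le1$, the functions $B(k)-B(0)$ and $T(k)$ are regular and bounded.

\subsection{The lowest orders}

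In this subsection $\mu=0$. The one-loop graphs give
\[
u=\lambda-(1+8/n)B(0)\lambda^2+\dots,\qquad Z=1-(1+2/n)B(0)\lambda+\dots .
\]
Insert these in \eqref{lin} and let $\e\to0$. At $\e=0$ we find
\[
f(u)=u-(1-8/N)\,\omega\log\g\;u^2+\dots,\qquad z(u)=1-(1-2/N)\,\omega\log\g\;u+\dots .
\]
Together with \eqref{star}, this proves \eqref{low}.

The coefficient of $\lambda^3$ in $u$ is
\[
u_3=\frac{n^2+6n+20}{n^2}B(0)^2+\frac{4(5n+22)}{n^2}A,\qquad A=\int_kG_0(k)^2B(k),
\]
plus a one-loop graph with a mass insertion, which carries the factor $n+8$. For $n=-8$ we get $u=\lambda+u_3\lambda^3+\dots$, with $u_3=\frac9{16}(B(0)^2-2A)$.

Let $b=\omega/(2\e)$ and $b'=\int_k\mathbf 1_{|k|\le1}G_0^2$. Then $B(0)=b+b'$. By \eqref{asy}, $A=bb'+bB_0/2+O(1)$. Hence
\[
B(0)^2-2A=b\,(b-B_0)+O(1)=-\frac{\omega^2\delta_d}{4\e}+O(1).
\]
By \eqref{lin}, $f(u)=\g^{2\e}u+(\g^{6\e}-\g^{2\e})u_3u^3+\dots$. At $\e=0$ the cubic coefficient is $-\frac9{16}\omega^2\delta_d\log\g$. Now $f(u_*)=u_*$ gives \eqref{low8}.

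\section{Proof of (\ref{a1})}\label{appB}

Consider the regular series $Y(u)=\log z(u)-\log(f(u)/u)+2\e\log\g$. By \eqref{star} and \eqref{lin},
\begin{equation}\label{Y}
Y(u_*)=(2\e-\eta_2)\log\g,\qquad Y(u(\lambda))=\Lambda(\g^{2\e}\lambda)-\Lambda(\lambda),\qquad\Lambda:=\log\frac{\lambda Z}{u}.
\end{equation}
We compute $\Lambda$ to first order in $1/n$, coefficient by coefficient in $\lambda$, and then use regularity to sum the series. A similar use of regularity in $\e$ appears in \cite{PP}.

\medskip
{\it The first order in $1/n$.} Take $M$ finite, so that $G_0$ is cut off, and a constant external field with $\varphi^2=nr$. Write the effective action per unit volume as $n\,\mathsf v(r,\nu)$. At $r=0$ we have $\pi_2H_M=2\partial_r\mathsf v$ and $\pi_4H_M=2\partial_r^2\mathsf v$. Represent the quartic vertex by an auxiliary field $\mu(x)$, and integrate out the fluctuation of $\varphi$. The action for $\mu$ is $n$ times
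\[
\tfrac r2\big(1,\mu(1+G_0\mu)^{-1}1\big)+\tfrac12{\rm Tr}\log(1+G_0\mu)-\tfrac1{4\lambda}\int(\mu-\nu)^2 .
\]
The graphs are thereby ordered in powers of $1/n$ by their number of $\mu$ loops. The stationary point is the constant solving $\mu=\nu+\lambda r+\lambda\int_kG$. The Hessian there is $-\frac12\Pi(k)^{-1}$, where
\[
\Pi(k)=\big(\lambda^{-1}+B(k)+2rG(k)\big)^{-1}.
\]
Thus, up to a constant,
\[
\mathsf v=\mathsf v_0-\frac1{2n}\int_k\log(\Pi/\lambda)+O(n^{-2}),\qquad2\partial_r\mathsf v_0=\mu .
\]
The operator $\lambda\partial_\nu-\partial_r$ annihilates $\mu$. Therefore
\[
\lambda\,\partial_\nu\pi_2H_M-\pi_4H_M=2\partial_r(\lambda\partial_\nu-\partial_r)\mathsf v=-\frac2n\,\partial_r\int_kG\Pi+O(n^{-2}).
\]
At $r=0$ we have $\partial_r\mu=\lambda/(1+\lambda B(0))$, which is the leading order of $\pi_4H_M$. Also $\partial_\mu G=-G^2$ and $\partial_\mu B=-2T$. Letting $M\to\infty$ and using Lemma \ref{LA2}, we obtain
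\begin{equation}\label{p}
\Lambda=-\frac2N\Lambda_1+O(N^{-2}),\qquad\Lambda_1=\int_k\Big[G^2\Pi-2G\Pi^2\Big(T-\frac Gu\Big)\Big].
\end{equation}
In $\Lambda_1$, and from now on, all series are taken at $N=\infty$. So $\mu=\pi_2H(u)$ is a regular series in $u$, and
\[
\frac1u=\frac1\lambda+B(0),\qquad\Pi(k)=\frac u{1-u\,(B(0)-B(k))}.
\]
By \eqref{Y} and \eqref{p}, $a_0=2\e$ and $a_1=2Y_1(u_*)/\log\g$. Here $Y_1(u)$ is $\Lambda_1(\g^{2\e}\lambda)-\Lambda_1(\lambda)$ re-expanded in $u$, and $u_*=O(\e)$ is regarded as a series in $\e$.

\medskip
{\it Large momenta.} For $|k|\ge1$, replace $G$ by $P_0$ in \eqref{p}, and replace $B$ and $T$ by their asymptotic forms \eqref{asy}. The integrand becomes $|k|^{-d}\Phi(\lambda|k|^{-2\e})$, where
\[
\Phi(y)=\frac1{B_0+1/y}-\frac{2(T_0-1/y)}{(B_0+1/y)^2}.
\]
The combinations $B(0)-B_0|k|^{-2\e}$ and $B(0)+T_0|k|^{-2\e}$ are regular, and grow at most like $|k|^{2|\e|}(1+\log|k|)$. Hence $\Phi(\lambda|k|^{-2\e})$ is a regular series in $u$. By \eqref{asy}, each coefficient in $u$ of the error made in the replacement is analytic and $O(|k|^{-d-1/4})$ near $\e=0$. The region $|k|\le1$ also contributes a regular series. Thus
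\[
\Lambda_1=\omega\int_1^\infty\Phi(\lambda k^{-2\e})\frac{dk}k+\varrho(u)
\]
with $\varrho$ regular. It follows that
\begin{equation}\label{Y1}
Y_1(u)=\omega\int_{1/\g}^1\Phi(\lambda k^{-2\e})\frac{dk}k+\varrho(f(u))-\varrho(u).
\end{equation}

\medskip
{\it Evaluation at the fixed point.} All terms in \eqref{Y1} are regular series in $u$, so we may substitute $u=u_*$. The last two terms cancel. To evaluate the first, let $\varsigma(u)=u/\lambda=1-uB(0)$. The series $\e\varsigma$ is regular, and \eqref{lin} gives
\[
\varsigma(f(u))=\g^{-2\e}\,\frac{f(u)}u\,\varsigma(u).
\]
Hence $(1-\g^{-2\e})\varsigma(u_*)=0$, so $\varsigma(u_*)=0$. Substituting $u_*$ therefore amounts to setting $1/\lambda=0$ in the rational function $\Phi$, which becomes $1/B_0-2T_0/B_0^2$ for every $k$. We conclude that $Y_1(u_*)=\omega\log\g\,(1/B_0-2T_0/B_0^2)$, which proves \eqref{a1}.

As a check, \eqref{a1} gives $a_1=12\e+O(\e^2)$, in agreement with $2\e\frac{N-2}{N-8}=2\e+12\e/N+\dots$.

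\end{document}
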